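# A short proof of the classification of commutative quasi-thin weakly distance-regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Lv and Wang classified the commutative quasi-thin weakly distance-regular digraphs of valency more than 3. We give a much shorter, self-contained proof. We group arc types into *cells* of at most four types. A single argument about a shortest closed walk shows that one cell contains every type, and the list is then read off from that cell.

## 1. Introduction

Let $\Gamma$ be a finite, simple, strongly connected digraph with distance $\partial$. Call $[x,y]=(\partial(x,y),\partial(y,x))$ the *class* of the pair $(x,y)$. The digraph is *weakly distance-regular* [6] if
$$p_{XY}^Z=\#\{v:[x,v]=X,\ [v,y]=Y\}$$
depends only on $X$, $Y$ and $Z=[x,y]$. It is *commutative* if always $p_{XY}^Z=p_{YX}^Z$, and *quasi-thin* if the largest of these numbers is 2.

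**Theorem 1** (Yang–Lv–Wang [7]). *A commutative quasi-thin weakly distance-regular digraph of valency more than 3 is isomorphic to one of the following.*

- (i) $\mathrm{Cay}(\mathbb Z_8,\{1,2,3,6\})$.
- (ii) $\mathrm{Cay}(\mathbb Z_{4p},\{1,2,2p+i,2p+1,2p+2\})$, $p\ne2-i$.
- (iii) $\mathrm{Cay}(\mathbb Z_4\times\mathbb Z_4,\{(0,1),(1,0),(2,0),(0,2)\})$.
- (iv) $\mathrm{Cay}(\mathbb Z_q\times\mathbb Z_4,\{(0,1),(1,0),(1,2),(0,2+i)\})$, $q\ne3+i$.
- (v) $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_2,\{(0,1),(1,0),(2,0),(1,1)\})$.
- (vi) $\mathrm{Cay}(\mathbb Z_{4q}\times\mathbb Z_2,\{(0,1),(1,0),(2,0),(2q+1,0),(2q+2,0),(2qi,1)\})$, $q\notin\{3,3+i\}$.
- (vii) $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_4,\{(0,1),(1,0),(1,2),(0,2-i),(2,0),(2,2)\})$, $q\notin\{3,3+i\}$.
- (viii) $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_n,\{(0,1),(1,0),(2,0),(0,-1)\})$.
- (ix) $\mathrm{Cay}(\mathbb Z_{2q}\times\mathbb Z_n,\{(0,1),(1,\frac{c+1}2),(1,\frac{c-1}2),(2,c),(0,-1)\})$, $c$ odd.
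- (x) $\mathrm{Cay}(\mathbb Z_{2n}\times\mathbb Z_q,\{(0,1),(1,\frac{t+1}2),(-1,\frac{1-t}2),(2,t),(-2,-t)\})$, $t$ odd.

*Here $i\in\{0,1\}$, $p\ge2$, $q\ge3$, $3\le n\le q-(1+(-1)^q)/2$, $c=n/\gcd(q,n)$ and $t=q/\gcd(q,n)$.*

The statement in [7] says that "$c,t$ are both odd". As in the proof given there, the condition on $c$ belongs to (ix) and the condition on $t$ to (x). The final remark shows that it must be read this way.

**Previous work.** Suzuki [5] treated the thin case. The only proof of Theorem 1 that I know is the one in [7]. It characterizes "mixed" arcs, studies certain configurations $C_{q,h}$, reduces to six possible sets of arc types by a long nested case analysis, and then reconstructs the digraphs. It refers to other work for the structure of pure arcs and to identify three small digraphs. The later papers [1, 8] treat other families. Commutative quasi-thin association schemes are schurian [4], but we do not use this.

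**What is new.** The contribution is the proof. One minimal counterexample (Section 4) replaces both the characterization of mixed arcs and the reduction to six cases. We take a shortest closed walk whose arc types lie in no single cell. If two complementary segments of this walk both have that property, their two-way distances are known exactly. This removes most case distinctions about shortcuts. No classification result or computation is used.

**Borrowed ideas.** Pure arcs come from [5, 7]. Lemma 4 isolates a counting argument used repeatedly in [7], and Lemmas 5 and 6(b) have counterparts there. Lemma 2 is standard for quasi-thin schemes [2, 4]. Schemes generated by one relation of valency 2, as in Lemma 3, are studied in [3]. All of these lemmas are proved below.

## 2. Classes and words

Until Section 5 we assume only that $\Gamma$ is commutative and weakly distance-regular, and that every class $X$ has valency $k_X\le2$. This holds in Theorem 1, because valencies are intersection numbers.

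For $X=(i,j)$ put $d(X)=i$ and $X^*=(j,i)$, and write $1=(0,0)$. Call $X$ *symmetric* if $X=X^*$, *thin* if $k_X=1$, and *thick* if $k_X=2$. If $[x,y]=X$, then $y$ is an *$X$-successor* of $x$.

The product $XY=\{Z:p_{XY}^Z>0\}$ is commutative and associative, and
$$Z\in XY\iff X\in ZY^*,\qquad k_Xk_Y=\sum_Zp_{XY}^Zk_Z .$$
We identify a one-element set with its element. The thin classes $z$ form a group of automorphisms $x\mapsto xz$. We write $\langle\cdots\rangle$ for the set of classes occurring in products of the given classes. It is closed under products and under $*$.

A *type* is a class $s=(1,\ell-1)$, and $\ell(s)=\ell$ is its *level*. **Distinct types have distinct levels.** The only symmetric type, if there is one, is $e=(1,1)$.

A *word* $W$ is a multiset of types, written as a product, and $|W|$ is its length. It is *closed* if the product contains $1$. Thus $\ell(s)$ is the least length of a closed word containing $s$. By commutativity, a closed word is spelled by a closed walk with the letters in any prescribed order. The *class of a segment* of a walk is the class of its pair of ends.

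**Lemma 2.**

(a) *For each vertex $x$, the permutation $\sigma_x$ that swaps the two $X$-successors of $x$ for every thick $X$, and fixes all other vertices, preserves classes. For thick $X$ we have $XX^*=\{1,X^\perp\}$ with $X^\perp$ symmetric. In particular, if $s$ is a type and $Y\in Ys$ for some class $Y$, then $s=e$.*

(b) *If $X,Y$ are thick and $XY$ is a single class, then $X^\perp=Y^\perp$ is a thin class $u$, and $uX=X$, $uY=Y$.*

(c) *If $X^2$ is not a single class, it contains a thin class.*

*Proof.* (a) Form the array of classes $[y,v]$, where $y$ runs over the $X$-successors and $v$ over the $Y$-successors of $x$. It has size at most $2\times2$. Its rows are rearrangements of each other, and so are its columns. Hence reversing both rows and columns leaves it unchanged. The class $X^\perp=[y,y']$ between the two $X$-successors of $x$ is symmetric because $\sigma_x$ swaps them.

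(b) For $Z=XY$, the equation $4=p^Z_{XY}k_Z$ gives $p^Z_{XY}=2$. So $y,y'$ have the same two $Y$-successors. Thus $u=[y,y']=Y^\perp$ and $4=k_Y^2=2+2k_u$. As $u$ is thin and lies in $XX^*$ and $YY^*$, it fixes $X$ and $Y$.

(c) Here $X$ is thick. Since $[y,y']\in XX^*$, the vertices $y,y'$ have a common $X$-successor $v$. For $z=[x,v]$ we get $p^z_{XX}=2$ and $2k_z<4$. ∎

**Lemma 3 (coordinates).** *Let $s$ be a thick type and $z\in s^2$ a thin class. Any component of the $s$-arcs can be identified with an abelian group $G=\langle\alpha,\bar\alpha\rangle$, having an automorphism $g\mapsto\bar g$ that swaps $\alpha$ and $\bar\alpha$, so that the classes in $\langle s\rangle$ are the relations $y-x\in\{g,\bar g\}$. Here $s=\{\alpha,\bar\alpha\}$ and $z=\alpha+\bar\alpha$.*

*Proof.* Since $s=zs^*$, an $s$-arc $(x_0,x_1)$ extends uniquely to a sequence $(x_i)_{i\in\mathbb Z}$ in which the two $s$-successors of $x_i$ are $x_{i+1}$ and $x_{i-1}z$. Put $\phi(i,j)=x_{i-j}z^j$. For $p\in\mathbb Z^2$, the $s$-successors of $\phi(p)$ are $\phi(p+(1,0))$ and $\phi(p+(0,1))$, and $\phi(p)z=\phi(p+(1,1))$. So $\phi$ maps onto the component.

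A map with these properties is determined by its values at $(0,0)$ and $(1,0)$. Therefore $\sigma_{\phi(p)}$ sends $\phi(p+v)$ to $\phi(p+\bar v)$, where $v=(i,j)$ and $\bar v=(j,i)$. Hence $\{\phi(p+v),\phi(p+\bar v)\}$ is the set of $X$-successors of $\phi(p)$ for some class $X$.

Write $\xi^i\eta^j+\xi^j\eta^i$ as a polynomial in $\xi+\eta$ and $(\xi\eta)^{\pm1}$, and substitute the adjacency matrices of $s$ and $z$. The resulting matrix is constant on classes. Its row at $\phi(p)$ has support $\{\phi(p+v),\phi(p+\bar v)\}$ for every $p$. So $X$ does not depend on $p$. In particular, the $v$ with $\phi(p+v)=\phi(p)$ form a swap-invariant subgroup $\Lambda$ independent of $p$. Take $G=\mathbb Z^2/\Lambda$. ∎

In coordinates, the steps of a walk are group elements and can be reordered. We record two consequences.

If $e$ exists, let $n$ be the size of a component of the $e$-arcs. Then
$$\langle e\rangle=\{e_k:0\le k\le n/2\},\qquad e_k=(k,k)\in e^k. \tag{1}$$
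This is clear for thin $e$. Otherwise take $z=1$, so that $G=\mathbb Z_n$. The classes $\{\pm k\}$ are distinct and symmetric, and $d(\pm k)\le k$. This forces (1).

Next, for types $s$ and $a$,
$$s^2\text{ meets }\langle a\rangle\ \Longrightarrow\ X^2\text{ meets }\langle a\rangle\text{ for all }X\in\langle s\rangle. \tag{2}$$
This is clear if $s^2$ is a single class. Otherwise $\langle a\rangle$ contains $2\alpha$ or $\alpha+\bar\alpha$, and so contains every $2g$ or every $g+\bar g$.

**Lemma 4 (exchange).** *Let $rPtQ$ be closed, where $r\ne t$ are types and $P,Q$ are words. Suppose there is a class $C$ such that, in every closed walk spelling $r'Pt'Q$ with $r',t'\in\{r,t\}$, the segments $r'P$ and $Pt'$ have class $C$. Then $r,t$ are thin and $r^2=t^2$.*

*Proof.* Take a walk $x_0\xrightarrow{r}x_1\xrightarrow{P}x_2\xrightarrow{t}x_3\xrightarrow{Q}x_0$, and put $X=[x_1,x_2]$. Since $[x_0,x_2]=C\in tX$, there is $x_1'\ne x_1$ with $[x_0,x_1']=t$ and $[x_1',x_2]=X$. The hypothesis, applied to a walk through $x_1'$, gives $[x_1',x_3]=C$.

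The vertices $x_1,x_1'$ are all the $X$-predecessors of $x_2$. Hence $Xt=\{C\}$ and $p^C_{tX}=1$. So $2k_t=k_C\le2$, and $t$ is thin. By symmetry $r$ is thin. Finally, $r^{-1}t=[x_1,x_1']=X^\perp$ is symmetric, so $r^2=t^2$. ∎

## 3. Cells

A type $a$ of level $q$ is *pure* if $a^q$ is the only closed word of length $q$ containing $a$. For example, $e$ is pure. A *root* of a pure type $a$ is a type $b\ne a$ with $a\in b^2$. Then $b^2a^{q-1}$ is closed, so $\ell(b)\le q+1$.

Let $a$ be pure with $q\ge3$. In a closed walk spelling $a^q$, a segment of length $0<i<q$ has class $a_i=(i,q-i)$, since a shortcut would contradict $\ell(a)=q$. There are three kinds of such types.

- **Thin.** Then $\langle a\rangle$ is cyclic of order $q$.
- **Twin:** $a$ is thick and $a^2$ is a single class. We write $u=a^\perp$ and call the sets $\{x,xu\}$ *pairs*. By Lemma 2(b), $a$ permutes the pairs in cycles of length $q$ and joins consecutive pairs completely. So $a^i=a_i$ is thick for $0<i<q$, and $a^q=\{1,u\}$. A thin type $f$ with $f^2=u$ is called *special for $a$*.
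- **Split:** $a^2$ is not a single class. Then Lemma 3 applies.

**Lemma 5.** *In any coordinates for a split type $a$, we have $G=\langle\alpha\rangle\times\langle\bar\alpha\rangle\cong\mathbb Z_q^2$, so $a^\perp$ is thick. The class $z=\alpha+\bar\alpha$ satisfies $d(z)=2$ and $d(z^*)\ge q-1$, and $z\notin as$ for every type $s\ne a$.*

*Proof.* A closed walk of length $q$ cannot use both $\alpha$ and $\bar\alpha$, since then $z$ and $2\alpha$ would both have class $a_2$. Hence $q\alpha=q\bar\alpha=0$ and $d(z^*)\ge q-1$.

If $i\alpha=j\bar\alpha$ with $0<i,j<q$, then $a_i=a_j$. So $i=j$ and $(q-i)\alpha+i\bar\alpha=0$, which was just excluded.

Thus $z$ has order $q$. If it were a type, it would have level $q$ and so equal $a$. Finally, $z\in as$ implies $s=za^*=a$. ∎

**Lemma 6.** *Let $a$ be pure of level $q\ge3$.*

(a) *Suppose a closed walk of length $q+1$ has at least two arcs not of type $a$. Then each segment $as$ or $sa$ with $s\neq a$ has class $(2,q-1)$. In particular, $(2,q-1)\in ab$ for every root $b$.*

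(b) *Let $t$ be $e$ or special for $a$, with $t\ne u$ if $a$ is twin. Then no closed word of length at most $q+1$ contains both $a$ and $t$, and $at=\{(2,q)\}$.*

(c) *Let $a$ be twin. Suppose $sa^2Q$ is closed, and all segments $sa$ of closed walks spelling it have the same class. Then $s$ is thin or $us=s$. Every root $b$ satisfies $ub=b$ and $b^2=a$. If $e$ exists, it is thin or $ue=e$.*

*Proof.* (a) By purity, the class $C$ of the segment has $d(C^*)=q-1$. If $d(C)=1$, then $C=a$, and contracting the segment contradicts purity.

(b) Such a word $W$ has length $q+1$, by purity.

Suppose $t$ is special. Then $a^qt$ is not closed, so $W$ has a further letter $s\ne a$. By (a), $at\in as$, so $s\in\{t,ut\}$. As $ut=t^*$ is not a type, $s=t$. Deleting $t^2=u$ leaves a closed word of length $q-1$ containing $a$, which is impossible.

Suppose $t=e$. By (a) and Lemma 4, $W=a^ie^k$. First assume that $a$ is not split, or that all steps of the segment $a^i$ are equal. If $i=q$, then $e$ is $1$ or $u$, which is excluded. Otherwise the segment has class $(i,k-1)\in\langle e\rangle$. By (1), $a^ie^{k-1}$ is closed, contradicting purity.

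So both $\alpha$ and $\bar\alpha$ occur, and $z=(2,q-1)$. Since $z\notin ae$, part (a) forces $k=1$. Then the $e$-step is some $\epsilon\in G$. Both $\alpha+\epsilon$ and $\bar\alpha+\epsilon$ have return distance $q-1$ and differ from $z$, so they lie in $a$. This gives $\epsilon=\bar\alpha-\alpha=\alpha-\bar\alpha$, contrary to Lemma 5.

Now let $C\in at$. We have shown that $d(C^*)\ge q$. Equality holds because $C^*\in t^*a^*=ta^*$. If $C$ were a type, $Cta^{q-1}$ would be a closed word of the excluded kind.

(c) The vertex $x$ between the two $a$-arcs following $s$ can be replaced by $xu$. So $sa$ is a single class, and Lemma 2(b) applies. A root $b$ is thick because $a$ is, so (a) gives $ub=b$. Then $b$ permutes the pairs, whence $b^2=a$. The assertion about $e$ follows from (b) and Lemma 2(b). ∎

**Lemma 7.** *Let $a$ be split. If $e$ exists, it is thin and not in $\langle a\rangle$. Moreover, $a$ has no root.*

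*Proof.* Since $ae$ is a single class and $a^\perp$ is thick, $e$ is thin. If $e\in\langle a\rangle$, then $e=(q/2)z$ and $a^qe$ is closed, contrary to Lemma 6(b).

Let $b$ be a root. It is thick, and $b^2\ne\{a\}$, since otherwise the thin class $b^\perp$ would fix $a$. Take coordinates $b=\{\beta,\bar\beta\}$, so that $\alpha=2\beta$ and $z=2\beta+2\bar\beta$. Put $\delta=\beta-\bar\beta$.

The element $q\delta=q\beta+q\bar\beta$ is reached in at most $q+1$ steps that include $\alpha$ and $\bar\alpha$. If it were $0$ or $e$, then $z$ would be $(2,q-1)\in ab$ or $(2,q)\in ae$, contrary to Lemma 5. As $2\delta$ has order $q$, it follows that $\delta$ has order $2q$.

The classes $\{\pm j\delta\}$ for $1\le j\le q$, together with $\{q\beta,q\bar\beta\}$, are therefore $q+1$ distinct nontrivial symmetric classes. None is $e$, since only $q\delta$ is thin. All have $d\le q+1$, since $j\delta=j\beta+(2q-j)\bar\beta$. But there are only $q$ pairs $(k,k)$ with $2\le k\le q+1$. ∎

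**Definition.** A *base* is a pure type $a$ all of whose roots have level $\ell(a)+1$. It therefore has at most one root. Its *cell* $B(a)$ consists of $a$, its root, $e$, and the types special for $a$, as far as these exist.

Thus $e$ is a base, and it lies in every cell. A split type $a$ is a base with $B(a)\subseteq\{a,e\}$.

**Lemma 8.** *There is at most one special type $f$. If $e$ exists, then $f^2=e$ and $\ell(f)=3$. Otherwise $f$ is a base of level 4. No type other than $e$ and $f$ lies in two cells.*

*Proof.* Let $f$ be special for $a$. If $e$ exists and $e\ne u$, then $af=ae$ by Lemma 6(b). So $f\in\{e,ue\}$ is symmetric, which is false.

If $e$ does not exist, any type $t$ of level 3 is pure. For each of the three kinds, $\langle t\rangle$ has no thin class of order 4, and $t^2$ has no symmetric class. So $f\ne t$, the type $t$ is not a root of $f$, and none of $f^3t$, $f^2t^2$, $ft^3$ is closed. As $f^4=1$, the type $f$ is a base of level 4. In both cases the level determines $f$.

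For the last assertion, note that the root of a base is not pure, and that its level determines that base. ∎

**Lemma 9.** *Let $a$ be a base of level $q\ge2$ that is not split, and let $b$ be its root, if there is one.*

(a) *If $a$ is thin and $b$ is thick, then $b^2=\{a,(2,q)\}$. If also $q\ge3$ and $e$ exists, then $e=b^\perp$.*

(b) *Let $s$ be a type such that $s^2$ meets $\langle a\rangle$. If $a$ is twin, assume that $s$ is thin or $us=s$. Then $s\in B(a)$.*

(c) *Every type in $\langle B(a)\rangle$ belongs to $B(a)$.*

(d) *Let $q\ge3$, and suppose that $a$ is twin or $e$ exists. Let $N$ be generated by $B(a)\setminus\{a,b\}$, together with $u$ if $a$ is twin. Call the components of $N$ fibres. Then $a$ and $b$ permute the fibres in cycles of lengths $q$ and $2q$ respectively. In particular, a closed word over $B(a)$ with $i$ letters $a$ and $j$ letters $b$ has $2q\mid 2i+j$.*

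*Proof.* (a) Since $b=ab^*$, we have $b^2=\{a,Y\}$ with $Y=ab^\perp$. From $Y^*=a^{q-2}Y$ and $\ell(b)=q+1$ we get $q-1\le d(Y^*)\le q$. So $Y$ is $a$, $b$, $(2,q-1)=ab$ or $(2,q)$. The first three would make $b^\perp$ equal to $1$, $b^*$ or $b$, which is impossible. If $q\ge 3$ and $e$ exists, then $ae=Y$ by Lemma 6(b).

(b) Let $q\ge3$. If $a_i\in s^2$, then $s^2a^{q-i}$ is closed, so $s=a$ or $i=1$. If $s^2$ contains $1$ or $u$, then $s$ is $e$ or special.

Let $a=e\ne s$. Then $s^2$ contains $e$ or $e_2$. In the second case $sese$ is closed. Its first half has a class $C\notin\langle e\rangle$ with $d(C),d(C^*)\le2$. So $C$ or $C^*$ is the type $t$ of level 3, and $set$ is closed. Hence $s=t$, and again $e\in s^2$.

(c) We check the hypothesis of (b) for every $X\in\langle B(a)\rangle$.

If $a$ is twin, every type of $B(a)$ permutes the pairs and has its square inside $\langle a\rangle$, by Lemma 6(c). The same then holds for $X$.

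If $a$ is thin and has no thick root, then $X=ve_k$ with $v$ thin and $v^2\in X^2\cap\langle a\rangle$. Here $e_k=1$ if $e$ does not exist.

In the remaining cases $\langle B(a)\rangle$ is $\langle b\rangle$ or $\langle e\rangle$, by (a), and (2) applies.

(d) The sets $aa^*$ and $bb^*$ lie in $N$. So $a,b$ permute the fibres, and as permutations they satisfy $b^2=a$ and $a^q=1$. A shorter cycle would have at most half the stated length. Then $N$ would meet a nonempty word $P=a^i$ or $a^ib$ with $|P|\le\lceil q/2\rceil<q$.

If $a$ is twin, Lemma 8 shows that $N$ is $\{1,u\}$ or $\{1,u,t,ut\}$ with $t\in\{e,f\}$. So $P$ or $Pt$ is closed and has length at most $q$. This contradicts the purity of $a$ or $\ell(b)=q+1$.

If $a$ is thin, then $P\ne b$, as $b$ is not symmetric. By (1), $Pe^k$ is closed for some $k\le|P|$. This contradicts $\ell(a)=q$ or Lemma 6(b). ∎

## 4. One cell contains every type

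**Theorem 10.** *All types of $\Gamma$ lie in one cell.*

*Proof.* Call a type *stray* if it lies in no cell. Two distinct types *conflict* if no cell contains both. A word is *bad* if it contains a stray type or two conflicting types. By Lemma 8, a nonempty word that is not bad lies in one cell.

Suppose the theorem fails. Then bad closed words exist. Let $m\ge3$ be their least length, and call those of length $m$ *critical*. A stray type has level at least $m$.

Cut a closed walk spelling a critical word into segments $P,Q$, and let $X$ be the class of $P$. Minimality gives
$$d(X^*)=|Q|\ \text{ if $P$ is bad},\qquad d(X)=|P|\ \text{ if $Q$ is bad}. \tag{3}$$

By Lemma 8, a non-stray type $t$ is a base or the root of a base $a$. So it has a *standard* closed word of length $\ell(t)$, namely $t^{\ell(t)}$ or $t^2a^{\ell(a)-1}$. This word contains $t^2$ and lies in every cell containing $t$.

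**The conclusion of Lemma 4 cannot hold for distinct letters $r,t$ of a critical word.** Indeed, both have level at most $m$, so one of them, say $t$, is not stray. Replacing $t^2$ by $r^2$ in its standard word gives $\ell(r)<\ell(t)$. Then $r$ is not stray either, and the reverse inequality follows in the same way.

**Step 1.** *No critical word has the form $Pa^j$ with $a$ split, $j\ge1$, $P\in\{s,se,s^2\}$ and $s\notin\{a,e\}$.*

Suppose there is one. Since $P$ is not closed, minimality shows that each of the steps $\alpha,\bar\alpha$ occurs at most $q-1$ times. So $q<m\le2q$. If only one of them occurs, then $j=q-1$ and $|P|=2$, and the product $P$ contains $a$. This contradicts Lemma 6(b) or Lemma 7.

So both occur. By Lemmas 5 and 7, a closed walk over $\{a,e\}$ with a segment $aa$ of class $z$ has length at least $2q$. Minimality therefore gives $z=(2,m-2)$.

A segment $sa$ has a class $C\ne z$ with $d(C^*)=m-2\ge2$. So $C$ is a type other than $e$. Contracting the segment gives a shorter closed word containing $C$ and $a$. Hence $C=a$, and $s=e$ by Lemma 2(a), a contradiction.

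**Step 2.** *Deleting one letter $s$ from a critical word leaves a bad word.*

Otherwise the remainder lies in a cell $B(a)$, and $s\in\langle B(a)\rangle\setminus B(a)$. By Lemma 9(c), $a$ is split, and the word is $sa^je^k$ with $j\ge1$. Since $e$ is thin, minimality gives $k\le1$. This contradicts Step 1.

**Step 3.** *If $r,s$ conflict, every segment $rs$ of a closed walk of length $m$ has class $(2,m-2)$.*

Otherwise, by (3), its class is a type $t$ of level $m-1$, which is not stray. If $t=e$, then $r,s$ have levels 2 and 3. This puts a nonsymmetric type in $e^2$, contrary to (1).

So $t\ne e$. Let $t^2Q$ be its standard word. Then $rstQ$ is critical. By Step 2, both $r$ and $s$ conflict with $t$, and in particular neither is $e$. In a closed walk of length $m$, a segment consisting of $t$ and one of $r,s$ has class $(2,m-2)$ or $t$, by (3). Lemma 2(a) excludes $t$. Now Lemma 4 with $P=t$ gives a contradiction.

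**Step 4.** *A critical word has one of the following forms.*

- (I) $s^m$, with $s$ stray.
- (II) $s^2c^j$, with $j\ge1$, where $s,c$ conflict and $c$ is not stray.
- (III) $s^2c^2t^k$, with $k\ge1$, where $s,c$ conflict and $t\in\{e,f\}$ shares a cell with each of them.

Lemma 4 has two consequences for a critical word.

- (A) No letter conflicts with two distinct types in the word. This uses Step 3.
- (B) If the word is $PQR$ with $P,Q$ bad, then all letters of $R$ are equal. This uses (3).

Suppose a stray $s$ occurs. By (A), at most one other type occurs, and that type has level less than $m$. By Step 2, $s$ occurs at least twice. Now (B) with $P=Q=s$ gives (I) or (II).

Otherwise choose conflicting letters $s,c$. By (A), any other letter shares a cell with each of them, so it is $e$ or $f$ by Lemma 8. Thus $s,c$ form the only conflict, and both occur at least twice by Step 2. Now (B) with $P=Q=sc$ gives (II) or (III).

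**Step 5.** *Form (III) is impossible.*

We may assume $\ell(c)>\ell(s)\ge3$. Let $B$ be a cell containing $c$ and $t$. If its base is split, then that base is $c$ and $t=e$ is thin. So $k=1$ and $m=5\le\ell(c)+1$, contrary to Lemma 6(b).

Hence $s\notin\langle B\rangle$, by Lemma 9(c). By (3), the class $(3,m-3)$ lies in $sct$, and so outside $\langle B\rangle$. A segment $s^2c$ has a class $Z$ with $Z^*\in ct^k\subseteq\langle B\rangle$ and $d(Z^*)=m-3$. Therefore $d(Z)\le2$. This gives a shorter closed word $ct^kQ$ with $|Q|\le2$.

If $t=e$, then $c\ne f$, so this word lies in $B$. The base of $B$ has level $q\ge3$. In Lemma 9(d) we have $0<2i+j\le6$, which forces $q=3$ and $c$ to be the base. But $\ell(c)\ge4$.

If $t=f$, then $s$ or $c$ is a twin base for which $f$ is special, or the root of one. That letter is fixed by $f^2$, so $k=1$ and $m=5$. The levels of $s,f,c$ are then $3,4,5$ in some order, and necessarily $\ell(c)=5$. But $cfQ$ has length at most 4.

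**Step 6.** *Form (II) is impossible.*

We have $s\ne e$, and $c\ne e$ by Lemma 9(b). So $m\ge4$ and $j\ge2$, and every segment $sc$ has class $(2,j)$. Step 1 and Lemmas 6(c) and 9(b) show that $c$ is not a base.

Thus $c=b$ is the root of a base $a$ of level $q\ge2$, which is not split. Put $H=\langle B(a)\rangle$. Then $s\notin H$, and so
$$(2,j)\notin H. \tag{4}$$

No segment $bb$ has class $a$. Otherwise the shorter word $s^2ab^{j-2}$ is closed, so $j=2$. Then $\ell(s)=3$ and $q\le3$, which makes $s$ equal to $a$ or $b$. In particular, $b^2$ is not a single class. So $b$ is thick, $a$ is not twin, and we may use coordinates $b=\{\beta,\bar\beta\}$.

Suppose $a$ is thick. Then $a=e=\{2\beta,2\bar\beta\}$, so no two $b$-steps are equal. Hence $j=2$, and the thin class $z\ne1$ has $d(z),d(z^*)\le2$. But $e,b,b^*$ are thick, and (4) excludes $(2,2)$.

So $a$ is thin, and we take $z=a$. All $b$-steps are equal, say to $\beta$. By Lemma 9(a), $2\beta$ has class $(2,q)$. Hence $j\ge q$, and $j>q$ by (4).

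By (3), $d((j-1)\beta)=j-1$. Also by (3), the class $(3,j-1)$ lies in $sb^2$, and so outside $H$. Therefore $d(-(j-1)\beta)\le2$. On the other hand, $i\beta=-i\bar\beta+iz$ gives
$$d(i\beta)\le d(-i\beta)+(i\bmod q). \tag{5}$$
Taking $i=j-1\ge q$ forces $q=2$ and $j\in\{3,4\}$.

Now $d(-j\beta)\le2$, so (4) and (5) give $d(j\beta)\le2$. The class of $j\beta$ is therefore $1$, $e$, $b$, $b^*\in be$ or $(2,2)\in b^2$. Hence $s^2Q$ is closed for some word $Q$ over $\{b,e\}$ with $|Q|\le2$. As $m\ge5$, the letter $b$ does not occur in $Q$. Then $s\in B(e)=B(a)$, a contradiction.

**Step 7.** Every critical word thus has form (I), and its stray letter $s$ is pure of level $m$. Since $s$ is not a base, it has a root $b$ of level less than $m$. This root lies in a cell. It is not split, because the square of a split type contains no type (Lemma 5). So $b$ lies in a cell to which Lemma 9(c) applies, and $s\in b^2$ lies in that cell too. This contradiction proves the theorem. ∎

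## 5. Proof of Theorem 1

By Theorem 10, the set of all types is a cell $B(a)$. Put $q=\ell(a)$. As the valency is at least 4, Lemma 7 shows that $a$ is not split.

### The base is $e$

The root $b$ exists, and both $e$ and $b$ are thick. If $b^2=e$, then by Lemma 2(b) the sets $\{x,xb^\perp\}$ form a 4-cycle under $b$. So $\Gamma$ is $\mathrm{Cay}(\mathbb Z_4,\{1,2\})$ with every vertex doubled. This is (ii) with $p=2$ and $i=1$.

Otherwise take coordinates $b=\{\beta,\bar\beta\}$. Then $e=\{2\beta,2\bar\beta\}$ is symmetric, so $4\beta=0$ or $2z=0$.

If $4\beta=0$, then $G$ is a quotient of $\mathbb Z_4^2$ in which all three involutions survive. This gives (iii).

If $2z=0$, then $z=(2,2)$ and $e=\{\pm2\beta\}$. If $n=3$, then $6\beta=0$ and $d(3\beta)\le2$, so $3\beta\in\{0,z\}$. Either choice gives $b=e$. Hence $n\ge4$, and (1) gives $4\beta=z$. Thus $\bar\beta=3\beta$ and $\beta$ has order 8. This gives (i).

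### The base is thin and $q\ge3$

Both $b$ and $e$ exist, and at least one is thick. By Lemma 9(d), there are $2q$ fibres, each of size $n$.

The class $a^{q/2}$ or $a^{(q-1)/2}b$, according to the parity of $q$, is symmetric and lies outside $\langle e\rangle$. By (1), $\lfloor n/2\rfloor<\lceil q/2\rceil$. This is the stated upper bound on $n$.

If $b$ is thin, it is an automorphism of order $2q$ that permutes the fibres cyclically, and the fibres are $n$-gons. This gives (viii).

If $b$ is thick, then $e=b^\perp$. When $n=2$, take coordinates with $z=ae$. Then $2\beta=a$, $\bar\beta=\beta+e$ and $|G|=4q$. This gives (v).

When $n\ge3$, take $z=a$. Then
$$\Gamma=\mathrm{Cay}\bigl(G,\{\beta,\bar\beta,\beta+\bar\beta,\pm(\beta-\bar\beta)\}\bigr),\qquad q(\beta+\bar\beta)=n(\beta-\bar\beta)=0. \tag{6}$$
These two relations define an abelian group of order $2qn=|G|$, so they present $G$. The integers $c,t$ of Theorem 1 are coprime, so at least one is odd.

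- If $c$ is odd, the generators $(1,\frac{c+1}2)$ and $(1,\frac{c-1}2)$ of $\mathbb Z_{2q}\times\mathbb Z_n$ satisfy the relations. This gives (ix).
- If $t$ is odd, the generators $(1,\frac{t+1}2)$ and $(-1,\frac{1-t}2)$ of $\mathbb Z_{2n}\times\mathbb Z_q$ satisfy them. This gives (x).

### The base is twin

The types act on the pairs as commuting permutations. By Lemmas 8 and 9(d), the pairs form the group $\mathbb Z_\rho$ or $\mathbb Z_\rho\times\mathbb Z_2$. Here $\rho=2q$ if $b$ exists, and $\rho=q$ otherwise. The factor $\mathbb Z_2$ occurs exactly when there is a type other than $a,b,u$.

Thick types join pairs completely. A thin type other than $u$ joins the two pairs of each fibre by a perfect matching (for $e$) or a directed 4-cycle (for $f$). These are unique up to swapping vertices within pairs. So $\Gamma$ is determined as follows.

| $B(a)\setminus\{a,b\}$ | without $b$ | with $b$ |
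|---|---|---|
| empty | valency 2 | (ii), $p=q$, $i=1$ |
| $e=u$ | valency 3 | (ii), $p=q$, $i=0$ |
| $e$ thin, $e\ne u$ | valency 3 | (vi), $i=0$ |
| $e$ thick | (iv), $i=1$ | (vi), $i=1$ |
| $f$ | valency 3 | (vii), $i=1$ |
| $f$ and $e=u$ | (iv), $i=0$ | (vii), $i=0$ |

It remains to check the excluded values of $q$.

- In the last two rows, $f$ has level 4 and 3 respectively. This must differ from $q$, and from $q+1$ if $b$ exists.
- If $e$ is thick, then $u=e^\perp=(2,2)$ is thin. But $(2,2)$ would be the thick class $a_2$ if $q=4$, and the thick class $ab$ if $q=3$ and $b$ exists.
- In (vi) with $i=0$ and $q=3$, the classes $e$, $ab$, $u$, $abe$ would be four distinct symmetric classes with $1\le d\le3$.

This proves Theorem 1. ∎

**Remark on the parity conditions.** The group in (6) is $\{(h,k)\in\mathbb Z_{2q}\times\mathbb Z_{2n}:h\equiv k \pmod 2\}$, with steps $(2,0)$, $(1,\pm1)$, $(0,\pm2)$. The distance from $0$ to $(h,k)$ is $(h+|k|)/2$ for $0\le h<2q$ and $|k|\le n$. When $\lfloor n/2\rfloor<\lceil q/2\rceil$, the classes are therefore exactly the orbits of $(h,k)\mapsto(h,-k)$. So the digraph is commutative, quasi-thin and weakly distance-regular, whatever the parities of $c$ and $t$. For $q=4$ and $n=3$ it occurs in the list only as (ix), with $c=3$ and $t=4$.
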